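\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}\newcommand\cU{\mathcal U}\newcommand\cW{\mathcal W}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\ww{\mathbf w}
\newcommand\eps{\varepsilon}
\newcommand\same{_{\mathsf{same}}}\newcommand\tactic{_{\mathsf{tactic}}}
\newcommand\PJR{_{\mathsf{PJR}}}\newcommand\EJR{_{\mathsf{EJR}}}
\newcommand\ls{(\ell,S)}

\title{Thresholds for Thiele's sequential election methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Janson's proportionality thresholds for Thiele's two sequential
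election methods. For the addition method (sequential PAV) we prove his
conjectured formula for the PJR threshold. It involves the least number
$\alpha_n$ of votes that can elect $n$ candidates with scores at least 1.
We disprove his conjecture $\alpha_n=o(n)$ by showing that
$\alpha_n=\alpha n+O(n^{6/7})$, where $0.676<\alpha<0.747$. Consequently, the
method satisfies EJR up to a factor less than $3/2$ for any number of seats,
and its proportionality degree is $\alpha\ell+O(1)$. The exact value of
$\alpha$ is left open. For the elimination method we show that all PJR and
EJR thresholds equal 1.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that $S$ seats are to be filled in an election where every ballot is
an unordered set of candidates. Thiele \cite{Thiele} proposed an optimization
method for such elections, now often called PAV. He also gave two greedy
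substitutes for it, the \emph{addition method} (sequential PAV) and the
\emph{elimination method} (reverse sequential PAV); see Appendix~\ref{A}.

Janson \cite{Janson} measures the proportionality of a method by thresholds
$\pi\ls$: the share of the votes above which a group of voters is certain to
obtain $\ell$ of the $S$ seats, in a given scenario. Two of his scenarios
correspond to the criteria EJR \cite{EJR} and PJR \cite{PJR}. For the
optimization method both thresholds are $\ell/(S+1)$
\cite[Theorem 7.6]{Janson}. For the sequential methods he obtained partial
results.

For the addition method, the central quantity is the least number $\alpha_n$
of votes that can elect $n$ candidates, each with a score of at least 1. It is
the value of a linear program, first considered by S\'anchez-Fern\'andez et
al.\ \cite{PJR}. Janson proved that $n/H_n\le\alpha_n\le n$, where $H_n$ is the
harmonic number, and made two conjectures
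\cite[Conjecture 7.19 and Problem 7.16]{Janson}. The first is that
\begin{equation}\label{conj}
 \pi\same\ls=\pi\PJR\ls=\frac{\ell}{\ell+\alpha_{S+1-\ell}};
\end{equation}
he proved the case $\ell=1$, and the lower bound in general. The second is
that $\alpha_n=o(n)$, which would mean that the method misses proportionality
by an unbounded factor as $S\to\infty$. In the other direction, Skowron
\cite{Skowron} showed by solving linear programs that the proportionality
degree is at least about $0.7\ell-1$ when $S\le200$. The case of larger $S$ is
recorded as open in \cite{KE}, and the restriction $S\le200$ is still present
in \cite{Papa}.

We prove the first conjecture (Theorem~\ref{TPJR}) and disprove the second.
Theorems~\ref{Tlower}, \ref{Tupper} and \ref{Trate} show that there is a
constant $\alpha$ such that
\begin{equation}\label{main}
 \alpha n\le\alpha_n\le\alpha n+7n^{6/7}\quad(n\ge1),
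 \qquad 0.676<\alpha<0.747 .
\end{equation}
It follows that $\pi\EJR\ls<1.48\,\ell/(S+1)$ for all $\ell$ and $S$, and that
the proportionality degree lies between $\alpha\ell-1$ and $\alpha\ell$. The
corresponding slope for Phragm\'en's sequential method is $1/2$
\cite{Skowron}, so Skowron's ranking of these two methods holds without any
bound on $S$. For arbitrary weights we find the analogue of $\alpha_n$ within
a factor $e$ (Theorem~\ref{Tweights}).

For the elimination method, Janson \cite[Example 7.27]{Janson} showed that a
group with a share of order $S^{-1/2}$ can be left without a seat, and asked
whether $\pi\PJR\ls<1$. Papasotiropoulos \cite{Papa} recently showed that the
proportionality degree is zero, using groups with a share of the same order.
We show that the share can be arbitrarily close to 1, for every $S$
(Theorem~\ref{Telim}).

\begin{remark}
We have not found a closed form for $\alpha$. By \eqref{main}, it can in
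principle be computed to any prescribed accuracy from one finite linear
program. The proofs below use no computer calculations.
\end{remark}

\section{Notations and general definitions}

We follow the notation of \cite{Janson}. The total number of votes is $V$, and
$\cE$ is the set of the $S$ elected candidates. We write $[n]:=\{1,\dots,n\}$
and $z_+:=\max(z,0)$. As in \cite[Section 7.4]{Janson}, numbers of votes may be
any nonnegative reals. An outcome is regarded as possible if it occurs for some
way of breaking ties.

\subsection{Proportionality thresholds}
Let $1\le\ell\le S$, let $\cW$ be a set of $W$ voters, and let $\cA$ be a set
of at least $\ell$ candidates. We use four scenarios.
\begin{description}
\item[$\mathsf{same}$] Every ballot in $\cW$ equals $\cA$. The outcome is bad
if $|\cE\cap\cA|<\ell$.
\item[$\mathsf{PJR}$] Every ballot in $\cW$ contains $\cA$. The outcome is bad
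if $|\cE\cap\bigcup_{\sigma\in\cW}\sigma|<\ell$.
\item[$\mathsf{EJR}$] Every ballot in $\cW$ contains $\cA$. The outcome is bad
if $|\cE\cap\sigma|<\ell$ for all $\sigma\in\cW$.
\item[$\mathsf{tactic}$] The voters in $\cW$ choose their ballots jointly and
optimally, and the other voters know this choice. The outcome is bad if
$|\cE\cap\cA|<\ell$.
\end{description}
The threshold $\pi\ls$ of a scenario is the supremum of the values $W/V$ for
which a bad outcome is possible. By \cite[Theorems 5.3 and 6.4]{Janson},
\begin{equation}\label{chain}
 \pi\tactic\ls\le\pi\same\ls\le\pi\PJR\ls\le\pi\EJR\ls .
\end{equation}

\subsection{The numbers $\alpha_n$}
Consider the addition method with weights $\ww=(w_k)$, where
$1=w_1\ge w_2\ge\dots\ge0$, and put $\psi(m):=w_1+\dots+w_m$. Unless $\ww$ is
mentioned, we use the standard weights $w_k=1/k$.

Let the candidates be $1,\dots,n$, with $x_\sigma$ votes for each
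$\sigma\subseteq[n]$. When $1,\dots,t-1$ have been elected, candidate $u\ge t$
has the score
\[
 s(t,u):=\sum_{\sigma\ni u}x_\sigma\,w_{|\sigma\cap[t-1]|+1}.
\]
The candidates can be elected in the order $1,\dots,n$ if and only if
\begin{equation}\label{greedy}
 s(t,u)\le s_t:=s(t,t),\qquad 1\le t\le u\le n .
\end{equation}
In that case $s_1\ge\dots\ge s_n$. We define $\alpha_n(\ww)$ as the minimum of
$\sum_\sigma x_\sigma$ subject to \eqref{greedy} and $s_n\ge1$, and call an
election attaining it \emph{optimal}. This sequence is nondecreasing and
subadditive, with $\alpha_1(\ww)=1$ \cite[Theorem 7.35]{Janson}. Hence we may
define
\[
 \alpha:=\lim_{n\to\infty}\alpha_n/n=\inf_n\alpha_n/n .
\]

\section{General properties}

\subsection{Deleting candidates}
Striking an elected candidate from the ballots may change the order in which
the others are elected. This is the obstacle to \eqref{conj} identified in
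\cite{Janson}. We avoid it by also striking later names, at random. For the
standard weights, the rule below is a version of P\'olya's urn, and $p_t$ is a
version of its classical martingale.

We say that $\ww$ is \emph{convex} if all $w_k>0$ and $d_k:=1/w_k$ is a convex
sequence. Examples are $1/k$, $1/(2k-1)$ and geometric weights.

\begin{lemma}\label{Lthin}
Let $\ww$ be convex. Let $\sigma\subseteq[n]$, and let $c_1,\dots,c_n\ge0$ be
integers with $c_{t+1}\ge c_t+\mathbf 1\{t\in\sigma\}$. Then there is a random
subset $\sigma'\subseteq\sigma$ such that, with $N_t:=|\sigma'\cap[t-1]|$,
\[
 \E\bigl[\mathbf 1\{u\in\sigma'\}\,w_{N_t+1}\bigr]\le w_{c_t+1},
 \qquad u\in\sigma,\ t\le u,
\]
with equality when $t=u$.
\end{lemma}

\begin{proof}
Go through $t=1,\dots,n$ in order. If $t\in\sigma$, include $t$ in $\sigma'$
with probability
\[
 p_t:=d_{N_t+1}/d_{c_t+1}.
\]
We have $N_t\le c_t$, so $p_t\le1$. Write $\E_t$ for expectation conditioned on
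the choices made before step $t$.

We claim that $\E_tp_{t+1}\le p_t$. If $t\notin\sigma$, this holds because
$N_{t+1}=N_t$ and $c_{t+1}\ge c_t$. If $t\in\sigma$, convexity and $N_t\le c_t$
give
\begin{align*}
 \E_t\,d_{N_{t+1}+1}&=d_{N_t+1}+p_t(d_{N_t+2}-d_{N_t+1})\\
 &\le p_td_{c_t+1}+p_t(d_{c_t+2}-d_{c_t+1})
 =p_td_{c_t+2}\le p_td_{c_{t+1}+1},
\end{align*}
which proves the claim. Consequently, for $u\in\sigma$ and $t\le u$,
\[
 \E_t\mathbf 1\{u\in\sigma'\}=\E_tp_u\le p_t=w_{c_t+1}/w_{N_t+1},
\]
with equality when $t=u$. Multiply by $w_{N_t+1}$ and take expectations.
\end{proof}

To \emph{thin} a ballot means to distribute its votes over the subsets of
$\sigma$ according to the law of $\sigma'$. This preserves the total number of
votes. The next lemma is an analogue of \cite[Lemma 9.6(i)]{Janson}, which
concerns Thiele's ordered method.

\begin{lemma}\label{Ldelete}
Let $\ww$ be convex. Let $\cB$ be a set of $n$ elected candidates in an
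election by the addition method, and suppose that $U$ voters vote for at least
one member of $\cB$. Then there is an election with $U$ votes and no candidates
outside $\cB$, in which the members of $\cB$ can be elected in the same order
and with the same scores as before. In particular, if these scores are at least
$s$, then $U\ge s\,\alpha_n(\ww)$.
\end{lemma}

\begin{proof}
Label the members of $\cB$ by $1,\dots,n$ in order of election. For each of the
$U$ ballots, let $\sigma$ be its intersection with $\cB$. Let $c_t$ be the
number of its names, in $\cB$ or not, that were elected before candidate $t$.
Thin the ballots by Lemma~\ref{Lthin}.

The new $s(t,t)$ equals the score with which $t$ was originally elected. For
$u>t$, the new $s(t,u)$ is at most the score that $u$ had at that moment, and
hence at most $s(t,t)$. Thus \eqref{greedy} holds. The last statement follows
by scaling.
\end{proof}

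\subsection{An inequality for the number of votes}
For lower bounds we use only the sum over $u$ of the inequalities
\eqref{greedy}. This is a standard step in the analysis of greedy algorithms,
and it also underlies the relaxed linear program in \cite{Skowron}. We
integrate the summed inequalities against a test function. For $0<z\le1$, let
\[
 h_m(z):=\max_{0\le N\le m}\bigl(\psi(m)-\psi(N)-z(m-N)w_{N+1}\bigr).
\]

\begin{lemma}\label{Ltest}
Let $g$ be continuous on $[0,1]$ and continuously differentiable on $(0,1]$.
Suppose that $g(0)=0$, that $g'>0$, and that $zg'(z)/g(z)$ is bounded. Then,
for any weights $\ww$,
\[
 n\exp\Bigl(\int_0^1\log g(z)\,dz\Bigr)
 \le\alpha_n(\ww)\max_{1\le m\le n}\int_0^1h_m(z)g'(z)\,dz .
\]
\end{lemma}

\begin{proof}
Take an optimal election, and let $h:=\sum_\sigma x_\sigma h_{|\sigma|}$. Let
$F(r)$ be the sum of the last $r$ of the scores $s_1,\dots,s_n$, and extend $F$
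to $[0,n]$ by linear interpolation. Then $F(r)\ge r$.

For an integer $r\in[n]$, put $N_\sigma:=|\sigma\cap[n-r]|$. The definition of
the scores, and \eqref{greedy} with $t=n-r+1$ summed over $u$, give
\[
 F(r)=\sum_\sigma x_\sigma\bigl(\psi(|\sigma|)-\psi(N_\sigma)\bigr),\qquad
 r s_{n-r+1}\ge\sum_\sigma x_\sigma(|\sigma|-N_\sigma)w_{N_\sigma+1}.
\]
Hence $F(r)-zrs_{n-r+1}\le h(z)$. On the interval $(r-1,r)$ we have
$F'(\rho)=s_{n-r+1}$, so $F(\rho)-z\rho F'(\rho)$ is nondecreasing in $\rho$
there. Therefore
\begin{equation}\label{diff}
 F(\rho)-z\rho F'(\rho)\le h(z)
\end{equation}
for all $z\in(0,1]$ and all non-integer $\rho\in(0,n)$.

Now choose
\[
 \rho(z):=n\exp\Bigl(-\int_0^z\frac{y\,g'(y)}{g(y)}\,dy\Bigr).
\]
This function is strictly decreasing, and $g\rho'=-z\rho g'$. By \eqref{diff},
except at finitely many points,
\[
 \frac{d}{dz}\bigl(gF(\rho)\bigr)=g'\bigl(F(\rho)-z\rho F'(\rho)\bigr)\le g'h .
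\]
Integration yields $g(1)\rho(1)\le g(1)F(\rho(1))\le\int_0^1hg'$. Finally,
$\log g(z)=O(\log(1/z))$ as $z\to0$, and an integration by parts shows that
$g(1)\rho(1)=n\exp(\int_0^1\log g)$.
\end{proof}

\section{Thiele's addition method: the numbers $\alpha_n$}

\subsection{General weights}
The simplest test function already gives the order of magnitude for all
weights. The previous bounds were $n/\psi(n)\le\alpha_n(\ww)\le n$
\cite[Theorem 7.35]{Janson}.

\begin{theorem}\label{Tweights}
For the addition method with any weights $\ww$: With
$\kappa:=\max_{k\le n}kw_k$,
\[
 \frac{n}{e\kappa}\le\alpha_n(\ww)\le\frac n\kappa .
\]
\end{theorem}

\begin{proof}
Let $N<m\le n$ and $w:=w_{N+1}$. We have $w_{N+i}\le\min(w,\kappa/i)$ for
$1\le i\le m-N$. If $w>0$, then
\[
 \sum_{i=1}^{m-N}(w_{N+i}-zw)
 \le\int_0^\infty\bigl(\min(w,\kappa/y)-zw\bigr)_+\,dy=\kappa\log(1/z),
\]
and if $w=0$ the sum vanishes. Thus $h_m(z)\le\kappa\log(1/z)$, and
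Lemma~\ref{Ltest} with $g(z)=z$ gives $n/e\le\kappa\,\alpha_n(\ww)$.

For the upper bound we use the cyclic ballots from the proof of
\cite[Theorem 7.29]{Janson}. Choose $k\le n$ with $kw_k=\kappa$, and give
$1/\kappa$ votes to each of the $n$ cyclic intervals of length $k$ in $[n]$.
Every candidate then has score at least $kw_k/\kappa=1$ until elected.
\end{proof}

\begin{remark}
For $\ell=1$, the thresholds in \eqref{chain} equal $1/(1+\alpha_S(\ww))$
\cite[Theorem 7.34]{Janson}. The EJR threshold of the optimization method with
the same weights is $1/(1+S/\max_{k\le S}kw_k)$ \cite[Theorem 7.29]{Janson}.
Hence the greedy method loses at most a factor $e$ here, whatever the weights.
\end{remark}

\subsection{A lower bound for the standard weights}

\begin{theorem}\label{Tlower}
For the addition method: $\alpha_n\ge0.6761\,n$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Put $M:=m+1$. Then
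\[
 H_m-H_N-z\frac{m-N}{N+1}=\sum_{j=N+2}^{M}\frac{j-zM}{j(j-1)},
 \quad\text{so}\quad
 h_m(z)\le\sum_{j=2}^M\frac{(j-zM)_+}{j(j-1)} .
\]
With $G(z):=\int_0^zg$, it follows that
\[
 \int_0^1h_mg'\le T_M:=M\sum_{j=2}^M\frac{G(j/M)}{j(j-1)} .
\]
We choose $g(z):=\frac35z^{1/2}+\frac{12}5z^3$, so that
$G(z)=\frac25z^{3/2}+\frac35z^4$ and
\begin{equation}\label{TM}
 T_M=\frac{2}{5\sqrt M}\sum_{j=2}^M\frac{\sqrt j}{j-1}
     +\frac{3}{5M^3}\sum_{j=2}^M\frac{j^3}{j-1}.
\end{equation}

The first sum in \eqref{TM} is at most $\varphi(M):=2\sqrt M-2/\sqrt M$.
Indeed, there is equality for $M=2$, and for $j\ge3$ the convexity of
$\varphi'$ gives
\[
 \varphi(j)-\varphi(j-1)\ge\varphi'(j-\tfrac12)
 =\frac{j+\frac12}{(j-\frac12)^{3/2}}\ge\frac{\sqrt j}{j-1}.
\]
After squaring, the last step reads
$\frac12j^3-\frac32j^2+\frac58j+\frac14\ge0$. The second sum in \eqref{TM}
equals $\frac13M^3+M^2+\frac53M-3+H_{M-1}$. Hence
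\[
 T_M\le1+\frac{-M(M-5)+3(H_{M-1}-3)}{5M^3}.
\]
For $M\ge5$ this is at most 1, since $H_{M-1}-3\le(M-5)/5$. For $M=4$ it is
$1+1/640$. Direct calculation gives $T_2=1$ and
$T_3=\frac32G(\frac23)+\frac12<1.0044$. Thus $T_M<1.0044$ for all $M\ge2$.

Next, an integration by parts gives
\[
 \int_0^1\log g=\log3-3+\tfrac52J,\qquad
 J:=\int_0^1\frac{dz}{1+4z^{5/2}} .
\]
The same integral taken over $(0,\infty)$ equals
$4^{-2/5}(2\pi/5)/\sin(2\pi/5)>0.75888$. Taken over $(1,\infty)$, it equals the
alternating series
\[
 \sum_{k\ge1}\frac{(-1)^{k-1}}{4^k(5k/2-1)}
 <\frac16-\frac1{64}+\frac1{416}-\frac1{2304}+\frac1{11776}<0.1531 .
\]
Thus $J>0.60578$ and $\int_0^1\log g>-0.387$. Lemma~\ref{Ltest} now yields
$\alpha_n/n\ge e^{-0.387}/1.0044>0.6761$.
\end{proof}

\subsection{An upper bound}
Any computed value of $\alpha_n/n$ is an upper bound for $\alpha$. The following
example gives a bound that can be checked by hand.

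\begin{theorem}\label{Tupper}
For the addition method: $\alpha<0.747$.
\end{theorem}

\begin{proof}
Let $K$ be a large multiple of 20. The candidates are $C_1,\dots,C_{3K/2}$ and
$B_1,\dots,B_{4K/5}$. Below, sums without indices run over the four quadruples
\[
 (k,c,a,b)=(1,\tfrac12,0,1),\quad(2,\tfrac12,0,1),\quad(3,1,1,\tfrac54),\quad
 (6,\tfrac{64}{125},\tfrac54,\tfrac32).
\]
For each quadruple, give $c\,(k-1)!\,K^{1-k}$ votes to every set of $k$
candidates $C_i$ whose largest index lies in $(aK,bK]$. Give $\frac{11}{20}K$
votes to the empty set. Then divide the votes for each of these sets into $4K/5$
equal parts, and add $B_i$ to the ballots in the $i$th part.

The number of votes for $C_j$ is
\[
 \sum c\bigl(b^{k-1}\mathbf 1\{j\le bK\}-a^{k-1}\mathbf 1\{j\le aK\}\bigr)+O(1/K)
 =\tfrac{486}{125}+O(1/K),
\]
since the sum telescopes. Add $O(1/K)$ votes for each singleton $\{C_j\}$ to
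make these numbers exactly equal. Then
\begin{equation}\label{Vtotal}
 V/K\to\tfrac{11}{20}+\sum c\,\frac{b^k-a^k}{k}=2.2641875
 \qquad(K\to\infty).
\end{equation}

We claim that the $C_j$ can be elected first, in decreasing order of $j$.
Suppose that exactly the $C_i$ with $i>j$ have been elected, where $j=yK\ge1$.
The ballots containing an elected name are distributed symmetrically with
respect to $C_1,\dots,C_j$. Hence these candidates are still tied, and it
suffices to compare $C_j$ with the $B_i$.

Consider one vote for each $k$-subset of $\{C_1,\dots,C_q\}$, where $q\ge j$. By
Vandermonde's identity, the contribution of these votes to the score of $C_j$,
and their total current weight, are respectively
\[
 \frac{\binom qk-\binom{j-1}k}{q-j+1}
 \qquad\text{and}\qquad
 \frac{\binom{q+1}{k+1}-\binom j{k+1}}{q-j+1}.
\]
Both are polynomials in $(q,j)$. If $q<j$, the two quantities are instead $0$
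and $\binom qk$. Define $P_k(b,y):=\frac1k\sum_{i=0}^{k-1}b^{k-1-i}y^i$ and
\[
 L_k(b,y):=\begin{cases}
 \frac45P_k(b,y)-\frac1kP_{k+1}(b,y),&y\le b,\\
 -b^k/k,&y>b.\end{cases}
\]
Each quadruple is the difference of two such systems of votes, with $q=bK$ and
$q=aK$. Hence the score of $C_j$ minus that of any $B_i$ is
$\frac54L(y)+O(1/K)$, uniformly in $j$, where
\[
 L(y):=-\tfrac{11}{20}+\sum c\bigl(L_k(b,y)-L_k(a,y)\bigr).
\]
The jumps at $y=1$ and $y=\frac54$ cancel, so $L$ is continuous on
$(0,\frac32]$. On the first two pieces $L$ is a polynomial with the following
coefficients, rounded to five decimals.
\[
\begin{array}{c|rrrrrr}
 &1&y&y^2&y^3&y^4&y^5\\\hline
 (0,1]&0.00495&0.01002&-0.03905&0.02960&0.00869&-0.00305\\
 {[1,\frac54]}&-0.49505&0.32669&0.22761&-0.05373&0.00869&-0.00305
\end{array}
\]
On $(0,1]$ we use $0.01y+0.0295y^3\ge0.0343y^2$ and obtain
$L(y)\ge0.0049-0.0048y^2\ge10^{-4}$. On $[1,\frac54]$ the table shows that
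$L'>0$. On $[\frac54,\frac32]$,
\[
 L(y)=\text{constant}+\frac{64}{125}
 \Bigl(\frac{41}{420}\sum_{i=0}^5(\tfrac32)^{5-i}y^i-\frac{y^6}{42}\Bigr),
\]
which is also increasing. Thus $L\ge10^{-4}$ throughout, and the claim holds for
large $K$.

No ballot contains two of the $B_i$. They are therefore all elected with the
same score, which tends to
\[
 \frac54\Bigl(\frac{11}{20}+\sum c\,\frac{b^k-a^k}{k(k+1)}\Bigr)>1.3188 .
\]
There are $2.3K$ candidates, so \eqref{Vtotal} gives
$\alpha\le2.2642/(2.3\cdot1.3188)<0.747$.
\end{proof}

\subsection{The rate of convergence}
Subadditivity says nothing about how fast $\alpha_n/n$ converges. To obtain a
rate, we compress a large election into a small one.

\begin{theorem}\label{Trate}
For the addition method: $\alpha n\le\alpha_n\le\alpha n+7n^{6/7}$ for every
$n\ge1$.
\end{theorem}

\begin{proof}
Only the upper bound needs a proof. Let $D:=n^{1/7}$. Since $\alpha_n\le n$, we
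may assume that $D>7$. Put $\gamma:=D^{-3}$ and $\eta:=D^{-2}$. Let $k$ be a
large integer, and start with an optimal election for $N:=nk$ candidates.

\emph{Step 1: bounding the scores.}
By Lemma~\ref{Ldelete} and Theorem~\ref{Tlower},
$N\ge\alpha_N\ge s_t\alpha_t\ge\frac23ts_t$. Delete the first
$\lfloor2N/D\rfloor$ candidates by Lemma~\ref{Ldelete}, and relabel the others.
Now $1\le s_t\le D$ for all $t$. In particular, every candidate has at most
$s_1\le D$ votes.

\emph{Step 2: rounding the scores.}
For a candidate $u$, let $t(u)$ be the first $t$ with $s_t<s_u+\gamma$. Say that
a ballot $\sigma\ni u$ is \emph{close at $u$} if it contains some $t$ with
$t(u)\le t<u$. If $u$ is the $i$th name on such a ballot, then its weight drops
by at least $\frac1{i-1}-\frac1i\ge i^{-2}$ between rounds $t(u)$ and $u$. The
score of $u$ drops by less than $\gamma$ between these rounds. By the
Cauchy--Schwarz inequality, the contribution $b_u$ of the close ballots to $s_u$
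therefore satisfies
\[
 b_u=\sum_{\text{close}}\frac{x_\sigma}{i}
 \le\Bigl(\sum_{\text{close}}\frac{x_\sigma}{i^2}\Bigr)^{1/2}
    \Bigl(\sum_{\text{close}}x_\sigma\Bigr)^{1/2}
 \le\sqrt{\gamma D}=\frac1D .
\]

From each ballot $\sigma$, strike the names at which it is close. Thin what
remains by Lemma~\ref{Lthin}, taking $c_t:=|\sigma\cap[t-1]|$ from the original
ballot. Let $\hat s_u$ be $(1+\eta)s_u$ rounded up to a multiple of
$\eta\gamma$, and add $\hat s_u-s_u+b_u\le3/D$ votes for $\{u\}$.

The new score of $u$ in round $u$ is $\hat s_u$. In a round $t$ with
$t(u)\le t<u$ it is at most $\hat s_u\le\hat s_t$, because $c_t=c_u$ for the
ballots that are not close at $u$. In a round $t<t(u)$ it is at most
\[
 (s_t-b_u)+(\hat s_u-s_u+b_u)\le s_t+\eta(s_u+\gamma)\le(1+\eta)s_t\le\hat s_t .
\]
Thus \eqref{greedy} holds for the new election. It has at most $\alpha_N+3N/D$
votes, and the scores $\hat s_t$ take at most $2D^6$ different values.

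\emph{Step 3: merging candidates.}
Use Lemma~\ref{Ldelete} to delete fewer than $k$ candidates for each value of
the score, so that every value occurs a multiple of $k$ times. No ballot with
$x_\sigma>0$ contains two candidates $t<u$ elected with the same score, since
otherwise $s(t,u)>s(u,u)=s(t,t)$.

Merge consecutive groups of $k$ candidates into single candidates, and divide
all numbers of votes by $k$. In the round of a group $I$, the score of $I$ or of
a later group is the average of the old scores of its members in the first old
round of $I$. This average is at most the common score of the members of $I$,
with equality for $I$ itself. Hence \eqref{greedy} still holds, and all scores
are at least 1.

The resulting election has at most $\alpha_N/k+3n/D$ votes, and it has $n'\le n$
candidates with $n-n'\le2n/D+2D^6=4n^{6/7}$. By subadditivity,
\[
 \alpha_n\le\alpha_{n'}+n-n'\le n\,\alpha_N/N+7n^{6/7}.
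\]
Let $k\to\infty$.
\end{proof}

\begin{problem}
What is the exact value of $\alpha$? Is $\alpha_n-\alpha n$ bounded?
\end{problem}

\section{Thiele's addition method: the thresholds}

We first prove \eqref{conj}, for all convex weights.

\begin{theorem}\label{TPJR}
For the addition method with convex weights $\ww$: For $1\le\ell\le S$,
\[
 \pi\same\ls=\pi\PJR\ls=\frac{1}{1+w_\ell\,\alpha_{S+1-\ell}(\ww)} .
\]
In particular, \eqref{conj} holds for the standard weights.
\end{theorem}

\begin{proof}
Let $n:=S+1-\ell$. The lower bound is \cite[Theorem 7.41]{Janson}, and we recall
the example. Let $\cW$ consist of $1/w_\ell$ votes for $\cA$, and let the other
voters form an optimal election for $n$ candidates outside $\cA$. Once $\ell-1$
members of $\cA$ are elected, the rest of $\cA$ have score 1. Hence all the $n$
other candidates can be elected before an $\ell$th member of $\cA$, which is bad
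for $\mathsf{same}$.

Conversely, consider a bad outcome for $\mathsf{PJR}$. Some $A\in\cA$ is not
elected, and no ballot in $\cW$ has more than $\ell-1$ elected names. Thus $A$
has score at least $Ww_\ell$ in every round, and so every elected candidate is
elected with at least this score. At least $n$ of the elected appear on no
ballot in $\cW$. Lemma~\ref{Ldelete}, applied to $n$ of them, gives
$V-W\ge Ww_\ell\,\alpha_n(\ww)$. The result follows by \eqref{chain}.
\end{proof}

We return to the standard weights.

\begin{theorem}\label{TEJR}
For the addition method: If all voters in $\cW$ vote for some candidate $A$ who
is not elected, then
\begin{equation}\label{avg}
 \sum_{\sigma\in\cW}\frac1{|\sigma\cap\cE|+1}\le\frac V{\alpha_{S+1}} .
\end{equation}
Moreover, for $1\le\ell\le S$,
\begin{align}
 \frac{\ell}{\ell+\alpha_{S+1-\ell}}&\le\pi\EJR\ls
   \le\frac{\ell}{\alpha_{S+1}}<1.48\,\frac{\ell}{S+1},\label{ejr}\\
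 \frac{\ell}{\ell^2+\alpha_{S+1-\ell}}&\le\pi\tactic\ls
   \le\frac{\ell}{\ell+\alpha_{S+1-\ell}}.\label{tac}
\end{align}
\end{theorem}

\begin{proof}
Remove all unelected candidates except $A$, and continue the count for one more
round. Then $S+1$ candidates are elected, all with scores at least the
left-hand side of \eqref{avg}. This proves \eqref{avg}.

For a bad outcome in $\mathsf{EJR}$, such an $A$ exists and the sum in
\eqref{avg} is at least $W/\ell$. Together with Theorem~\ref{Tlower}, this gives
the upper bounds in \eqref{ejr}. The lower bound in \eqref{ejr} and the upper
bound in \eqref{tac} follow from \eqref{chain} and Theorem~\ref{TPJR}.

Finally, let $W=|\cA|=\ell$, and let $\cW$ vote in any way. By averaging, some
$A\in\cA$ satisfies $\sum_{\sigma\in\cW,\,\sigma\ni A}|\sigma\cap\cA|^{-1}\le1$.
Let the other voters give $\ell$ votes to each singleton $\{A'\}$ with
$A'\in\cA\setminus\{A\}$, and also form an optimal election for $S+1-\ell$ new
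candidates. The score of $A$ never exceeds $\ell$, so all these $A'$ can be
elected before $A$. After that, $A$ has score at most 1, so all the new
candidates can also be elected before $A$. This is a bad outcome with
$V=\ell^2+\alpha_{S+1-\ell}$.
\end{proof}

The \emph{proportionality degree} $d(\ell)$, see \cite{Skowron,Papa}, is the
infimum of the average of $|\sigma\cap\cE|$ over $\sigma\in\cW$. Here the infimum
is taken over all $S\ge\ell$, all elections, and all groups $\cW$ with
$W\ge\ell V/S$ that have at least $\ell$ candidates in common. The connection
between $d(\ell)$ and the linear program is due to Skowron \cite{Skowron}.

\begin{corollary}
For the addition method: As $S\to\infty$ with $\ell=o(S)$,
\[
 \pi\same\ls=\pi\PJR\ls\sim\pi\EJR\ls\sim\frac{\ell}{\alpha S},
\]
and $\pi\tactic\ls\sim\ell/(\alpha S)$ if $\ell=o(\sqrt S)$. Furthermore,
\[
 \alpha\ell-1\le d(\ell)\le\alpha\ell,\qquad\ell\ge1 .
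\]
\end{corollary}

\begin{proof}
The asymptotic formulas follow from \eqref{conj}, \eqref{ejr} and \eqref{tac},
since $\alpha>0$.

Consider a group as in the definition of $d(\ell)$. If all its common candidates
are elected, the average is at least $\ell$. Otherwise, \eqref{avg} and Jensen's
inequality show that it is at least $\alpha_{S+1}W/V-1\ge\alpha\ell-1$.

Conversely, let $j:=\lfloor\alpha\ell\rfloor+1\le\ell$. Use the example in the
proof of Theorem~\ref{TPJR} with $j$ in place of $\ell$, and with $|\cA|=\ell$.
The group obtains $j-1\le\alpha\ell$ seats, and its share
$j/(j+\alpha_{S+1-j})$ exceeds $\ell/S$ when $S$ is large.
\end{proof}

\begin{problem}
Determine $\pi\EJR\ls$ and $\pi\tactic\ls$ exactly when $\ell\ge2$.
\end{problem}

\section{Thiele's elimination method}

For this method $\pi\same\ls=\ell/(S+1)$ \cite[Theorem 7.26]{Janson}. The
situation is quite different if the voters in $\cW$ may add other names, as the
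following answer to \cite[Problem 7.28]{Janson} shows. In
\cite[Example 7.27]{Janson} and \cite{Papa}, the common candidates are displaced
by one layer of candidates with narrower support. We use many layers, and let
the same small set of outside voters assist at every step.

\begin{theorem}\label{Telim}
For the elimination method: For $1\le\ell\le S$,
\[
 \pi\PJR\ls=\pi\EJR\ls=1 .
\]
\end{theorem}

\begin{proof}
Let $0<\eps<1$ and $\delta:=\eps/25$. Choose integers $J$ and $K$ with
$(1-\delta)^J\le\eps$ and $K\ge\max(\ell,1/\eps)$. For $0\le j\le J$, let
$\cC_j$ be a layer of $N_j$ candidates, where
\[
 N_j:=4^{J-j}K,\qquad p_j:=(1-\delta)^j,\qquad q_j:=2^{j-J}.
\]
The group $\cW$ has total weight 1. It is distributed as a random ballot that
contains each member of $\cC_j$ with probability $p_j$, all choices being
independent. A second group $\cU$, of total weight $\eps$, is distributed in the
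same way with the probabilities $q_j$. There are $S$ further candidates
$B_1,\dots,B_S$, with $3\eps$ votes for each $\{B_i\}$. Since $p_0=1$, all
ballots in $\cW$ contain $\cA:=\cC_0$.

We claim that the layers are eliminated in order. Suppose that the layers before
$\cC_j$ are gone, that some $C\in\cC_j$ remains, and that all later layers and
all $B_i$ remain. If $j=J$, then $C$ has score at most $p_J+\eps<3\eps$, so the
next candidate to be eliminated lies in $\cC_J$.

Let $j<J$. The scores of the remaining candidates in the layers sum to at most
$1+\eps$, and there are at least $K$ such candidates. The smallest of these
scores is thus less than $3\eps$, and no $B_i$ is eliminated in this round. Now
let $C'\in\cC_{j+d}$ with $d\ge1$. Let $X$ and $Y$ be the numbers of remaining
candidates other than $C$ and $C'$ on a random ballot from $\cW$ and from $\cU$,
respectively. Ballots containing both $C$ and $C'$ contribute equally to their
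scores. Hence the score of $C'$ minus that of $C$ equals
\begin{equation}\label{gap}
 \eps(q_{j+d}-q_j)\E\frac1{1+Y}-(p_j-p_{j+d})\E\frac1{1+X}.
\end{equation}
The variable $X$ dominates a binomial variable with parameters $N_{j+1}-1$ and
$p_{j+1}$, while $\E Y\le\sum_{i\ge j}q_iN_i\le2q_jN_j$. Therefore
\[
 \E\frac1{1+X}\le\frac1{p_{j+1}N_{j+1}}\le\frac8{p_jN_j},\qquad
 \E\frac1{1+Y}\ge\frac1{1+\E Y}\ge\frac1{3q_jN_j}.
\]
We also have $q_{j+d}-q_j\ge dq_j$ and $p_j-p_{j+d}\le d\delta p_j$. Thus
\eqref{gap} is at least $d(\eps/3-8\delta)/N_j>0$. Again the next candidate to
be eliminated lies in $\cC_j$, and the claim follows.

The elected are $B_1,\dots,B_S$, and none of them appears on a ballot in $\cW$.
Hence $\pi\PJR\ls\ge1/(1+\eps+3S\eps)$. Let $\eps\to0$ and use \eqref{chain}.
\end{proof}

\appendix
\section{Election methods}\label{A}

\subsection{Thiele's optimization method}
The elected set $\cE$ maximizes $\sum_\sigma\psi(|\sigma\cap\cE|)$, summed over
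all ballots, among the sets of $S$ candidates.

\subsection{Thiele's addition method}
There are $S$ rounds. A ballot on which $k$ names are already elected has the
current weight $w_{k+1}$, and contributes this amount to the score of each of
its other names. In each round an unelected candidate of maximal score is
elected.

\subsection{Thiele's elimination method}
A ballot with $k\ge1$ remaining names contributes $1/k$ to the score of each of
them. A candidate of minimal score is removed, and this is repeated until $S$
candidates are left. They form $\cE$.

\begin{thebibliography}{9}

\bibitem{EJR}
H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman and T. Walsh,
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare} \textbf{48} (2017), 461--485.

\bibitem{Janson}
S. Janson, Thresholds quantifying proportionality criteria for election methods.
Preprint, 2018. \texttt{arXiv:1810.06377}.

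\bibitem{KE}
S. Kraiczy and E. Elkind, A lower bound for local search proportional approval
voting. \emph{Proc.\ ESA 2024}. \texttt{arXiv:2408.02300}.

\bibitem{Papa}
G. Papasotiropoulos, Reverse sequential proportional approval voting rule:
proportionality and approximation guarantees.
Preprint, 2026. \texttt{arXiv:2609.35331}.

\bibitem{PJR}
L. S\'anchez-Fern\'andez, E. Elkind, M. Lackner, N. Fern\'andez, J. A. Fisteus,
P. Basanta Val and P. Skowron, Proportional justified representation.
\emph{Proc.\ AAAI 2017}, 670--676.

\bibitem{Skowron}
P. Skowron, Proportionality degree of multiwinner rules.
\emph{Proc.\ EC 2021}. \texttt{arXiv:1810.08799}.

\bibitem{Thiele}
T. N. Thiele, Om Flerfoldsvalg. \emph{Oversigt over det Kongelige Danske
Videnskabernes Selskabs Forhandlinger} (1895), 415--441.

\end{thebibliography}
\end{document}
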